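# A short proof of the Koppinen description of mini-twistor conformal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng proved that the sphere one-point conformal blocks of the chiral cotangent Yangian, for each twisted mini-twistor quasi-conformal structure, form a closed subalgebra of a Koppinen smash product. We give a short proof of the full theorem. The coproduct on current modes is conjugate to the primitive coproduct by one explicit operator. Evaluating this conjugation in two induced modules gives both the two-chart description of blocks and the product formula.

## 1. Introduction

Zeng [Z] constructed a vertex bialgebra $\mathcal Y$ whose Zhu algebra is the cotangent Yangian of Abedin and Niu [AN]. The main theorem of that paper, [Z, Theorem 6.11], identifies the convolution algebra of mini-twistor blocks of $\mathcal Y$ with a subalgebra of a Koppinen smash product [K].

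To my knowledge the only previous proof is the one in [Z], which was inspired by Costello and Paquette [CP]. It has three parts.

1. Blocks are shown to be closed under convolution using the equivariance of the coproduct under coordinate changes and a Künneth theorem for coinvariants [Z, 5.7, 6.5, 6.6].
2. The linear isomorphism is built in the completed mode algebra of $\mathcal Y$. This requires a continuous extension to a topological dual, reordering identities proved by density, and a description of the kernel of vacuum evaluation [Z, 6.12–6.16].
3. Multiplicativity is proved by induction on PBW length, using recursions for the matched-pair actions [Z, 6.17, A.6].

**What is new.** The theorem is Zeng's, and the contribution here is a simpler proof. Part 1 becomes the fact that degrees of Laurent polynomials add. Parts 2 and 3 both follow from one identity,
$$\Delta(\zeta)=\mathbf g^{-1}(\zeta\otimes1+1\otimes\zeta)\,\mathbf g ,$$
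whose precise form is (9) below. Conjugation is multiplicative, so no induction on words is needed. The proof uses no completed mode algebra, Künneth theorem, equivariance of $\Delta$, or matched-pair recursion.

We take only definitions from [Z]. An appendix reproves the existence of the coproduct and the quasi-conformal structure that occur in the statement. Beyond textbook material we quote two general results, both also used in [Z]: the PBW theorem for vertex envelopes and the opposite Jacobi identity.

**Credit.** The reduction to generators in Lemma 1 is the standard argument that also appears in [Z, 6.14]. Implementing a coproduct by conjugation with a canonical element is familiar from multiplicative unitaries and bicrossproducts [BS, M]; compare also [AN]. The use of two induced modules is modelled on Etingof and Kazhdan [EK].

## 2. The statement

Let $\Bbbk$ be a field of characteristic zero. Fix a finite-dimensional Lie algebra $\mathfrak g$, an invariant symmetric form $\kappa$ on it, and $\theta\in\Bbbk$. In enveloping algebras, $S$ is the antipode and $X_{(1)}\otimes X_{(2)}$ is the usual cocommutative coproduct, with summation understood.

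### The dressing action

Put $\mathfrak l=\mathfrak g[u^{\pm1}]$, $\mathfrak l_+=\mathfrak g[u]$ and $\mathfrak l_-=u^{-1}\mathfrak g[u^{-1}]$, graded by $\deg u=1$. Choose a basis $y_\alpha\in\mathfrak g u^{-d_\alpha}$ of $\mathfrak l_-$. The coordinate ring of $G_-=\exp(u^{-1}\mathfrak g[[u^{-1}]])$ is $A=\Bbbk[b_\alpha]$, with $\deg b_\alpha=d_\alpha$.

Write $A\hat\otimes W=\prod_q A_q\otimes W$. The generic point of $G_-$ is
$$g=e^B\in A\hat\otimes U(\mathfrak l_-),\qquad B=\sum_\alpha b_\alpha\otimes y_\alpha .$$
The standard pairing of $A$ with $U(\mathfrak l_-)$ is characterized by $(1\otimes\langle a,\cdot\rangle)g=a$.

For $\xi\in\mathfrak l_+$, define $\rho_\xi\in\operatorname{Der}A$, $M_g\xi\in A\otimes\mathfrak l_+$ and $c_\xi\in A$ by
$$g^{-1}\rho_\xi(g)=-(g^{-1}\xi g)_-,\qquad M_g\xi=(g^{-1}\xi g)_+=\sum_j a_j\otimes\xi_j,\qquad c_\xi=\operatorname{Res}_u\kappa\big(\xi,(\partial_ug)g^{-1}\big).\tag{1}$$
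The dressing action $\rho$ is dual to the action of $\mathfrak l_+$ on $U(\mathfrak l)/U(\mathfrak l)\mathfrak l_+$. If $\deg\xi=m$, then $\rho_\xi$ and $c_\xi$ have degree $m$, and $\deg a_j+\deg\xi_j=m$. The function $c_\xi$ is called $\lambda_\xi$ in [Z].

Put $\mathfrak D=\mathfrak l[t^{\pm1}]$, $\mathfrak D_\pm=\mathfrak l_\pm[t^{\pm1}]$ and $U_\pm=U(\mathfrak D_\pm)$. Give $\mathfrak g u^mt^k$ the bidegree $(m,-k)$. The first entry is the *spectral degree*.

### The vertex bialgebra

The vertex algebra $\mathcal Y$ is the envelope [GMS] of the level-zero vertex algebroid of $\rho$. We write its fields as $v(z)=\sum v_{(n)}z^{-n-1}$. It is generated by $A$ and currents $L_\xi$, $\xi\in\mathfrak l_+$, which satisfy
$$\begin{gathered}1_A(z)=\mathrm{id},\qquad (aa')(z)=a(z)a'(z),\qquad [a_{(k)},a'_{(n)}]=0,\\ [L_{\xi(k)},a_{(n)}]=(\rho_\xi a)_{(k+n)},\qquad [L_{\xi(k)},L_{\eta(n)}]=L_{[\xi,\eta](k+n)}.\end{gathered}\tag{2}$$
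Thus $\mathfrak D_+$ acts on $\mathcal Y$ by $\xi t^k\mapsto L_{\xi(k)}$. There is a compatible bigrading $\mathcal Y=\bigoplus_{q,h\ge0}\mathcal Y_{q,h}$ in which $a_{(n)}$ has bidegree $(\deg a,-n-1)$.

The PBW theorem [GMS, Theorem 9.18] applies to a vertex algebroid whose modules $T$ and $\Omega$ are free over $A$. It says that the envelope has a filtration with associated graded $\operatorname{Sym}_A\bigoplus_{j\ge0}(\partial^jT\oplus\partial^j\Omega)$. Here $T=A\otimes\mathfrak l_+$ and $\Omega=\bigoplus A\,db_\alpha$. So, with $U^<=U(t^{-1}\mathfrak l_+[t^{-1}])$,
$$U^<\otimes\Bbbk[b_{\alpha(n)}:n<0]\xrightarrow{\ \sim\ }\mathcal Y,\qquad X\otimes f\mapsto Xf\mathbf 1.\tag{3}$$

The coassociative coproduct $\Delta$ and its counit $\epsilon$ are the vertex algebra maps given by
$$(\Delta\otimes1)g=g_1g_2,\qquad \Delta L_\xi=L_\xi\otimes\mathbf 1+\sum_j a_j\otimes L_{\xi_j},\qquad \epsilon(b_\alpha)=\epsilon(L_\xi)=0.\tag{4}$$
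Here $g_1,g_2$ are the generic points of the two factors.

### Blocks

The twisted mini-twistor quasi-conformal structure $\{\mathscr L_n\}_{n\ge-1}$ has
$$\mathscr L_0|_{\mathcal Y_{q,h}}=h-q,\qquad \mathscr L_1a=0,\qquad \mathscr L_1L_\xi=-\theta c_\xi ,\tag{5}$$
and $\mathscr L_n$ kills the generators for $n\ge2$. Define opposite modes by
$$\sum_n v^o_n\,z^{n+1}=\big(e^{\mathscr L_1/z}(-z^2)^{\mathscr L_0}v\big)(z).$$
The sections over $\mathbb P^1\setminus\{0\}$ that define one-point coinvariants act through the span of the $v_n^o$ with $n\geq0$ [FBZ, §10.4]. The space of blocks is therefore
$$\mathscr B_\theta=\{\lambda\in\mathcal Y^\vee:\ \lambda v^o_n=0\text{ for all }v\in\mathcal Y,\ n\ge0\}.$$
Here $\mathcal Y^\vee$ is the full dual, and $\lambda v_n^o$ denotes composition. The space $\mathscr B_\theta$ is the product of its spectral components and carries the product topology. Convolution is $\lambda\star\mu=(\lambda\otimes\mu)\Delta$.

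### The Koppinen algebra

By PBW, we have identifications
$$U_-=U(\mathfrak D)/U(\mathfrak D)\mathfrak D_+,\qquad U_+=U(\mathfrak D)/U(\mathfrak D)\mathfrak D_- .$$
These make $U_\pm$ left $\mathfrak D$-modules, and we denote both actions by a dot. In the notation of [Z], $x\cdot Y=p_-(xY)$ and $x\cdot X=p_+(xX)$. For $X\in U_+$ and $Y\in U_-$, put $X\triangleleft Y=S(Y)\cdot X$.

A hat on an enveloping algebra denotes completion in spectral degree. Let
$$\mathcal K=\operatorname{Hom}(U_+,\widehat U_-)=\prod_{q\ge0}\mathcal K_{[-q]},$$
with the product topology, where $\mathcal K_{[-q]}$ consists of the maps lowering spectral degree by $q$. The Koppinen product is
$$(F\diamond G)(X)=Y_{(2)}\,G(X_{(2)}\triangleleft Y_{(1)}),\qquad Y=F(X_{(1)}),$$
and its unit is $X\mapsto\epsilon(X)1$. Define $F^R$ by either of the equivalent formulas
$$F^R(X)=S(X_{(1)})\cdot F(X_{(2)}),\qquad F(X)=X_{(1)}\cdot F^R(X_{(2)}).$$

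The two charts of $\operatorname{Tot}\mathcal O_{\mathbb P^1}(2)$ give subalgebras $\mathfrak D^0_\pm$ and $\mathfrak D^\infty_\pm$ of $\mathfrak D_\pm$. They are spanned by the $\mathfrak g u^mt^k\subset\mathfrak D_\pm$ with $k\ge0$ and with $k\le-2m$, respectively. Write $U_-^0$ and $U_-^\infty$ for the enveloping algebras of $\mathfrak D_-^0$ and $\mathfrak D_-^\infty$.

For $a\in A$, define a functional on $U_-$ by
$$\sigma_n(a)(y_1t^{r_1}\cdots y_st^{r_s})=\delta_{n+\sum r_j,-1}\langle a,y_1\cdots y_s\rangle .$$
For a functional $f$ on $U_-$, put $J_fY=f(Y_{(1)})Y_{(2)}$. The invariant subspace $\mathcal R_\theta\subset\mathcal K$ of [Z] is the set of $F$ satisfying the following conditions.

- **(R1)** $F(U_+\mathfrak D^0_+)=0$ and $\operatorname{im}F^R\subset\widehat U{}^0_-$.
- **(R2)** $\operatorname{im}F\subset\widehat U{}^\infty_-$.
- **(R3)** $F(\zeta X)=\zeta\cdot F(X)+\theta J_{\sigma_{k-1}(c_\xi)}F(X)$ for all $\zeta=\xi t^k\in\mathfrak D_+^\infty$ and $X\in U_+$.

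**Theorem** ([Z, Theorem 6.11]). *The space $(\mathscr B_\theta,\star)$ is an associative topological algebra with unit $\epsilon$. The space $\mathcal R_\theta$ is a closed unital subalgebra of $(\mathcal K,\diamond)$. There is a canonical isomorphism of topological algebras*
$$\mathscr B_\theta\xrightarrow{\ \sim\ }\mathcal R_\theta,\qquad \lambda\mapsto F_\lambda,\qquad F_{\lambda\star\mu}=F_\lambda\diamond F_\mu .$$

## 3. Proof

### Step 1. Blocks are described by degree bounds

Put $L^\theta_\xi(z)=L_\xi(z)-\theta z^{-1}c_\xi(z)$.

**Lemma 1.** *A functional $\lambda$ is a block if and only if*
$$\deg_z\lambda(a(z)v)\le2\deg a,\qquad \deg_z\lambda(L^\theta_\xi(z)v)\le2\deg\xi-2\tag{6}$$
*for all $v\in\mathcal Y$ and all homogeneous $a\in A$, $\xi\in\mathfrak l_+$. It suffices to take $a=b_\alpha$. Moreover, $\mathscr B_\theta$ is an associative topological algebra with unit $\epsilon$.*

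*Proof.* By (5), the opposite fields of $a$ and $L_\xi$ are $\pm z^{-2\deg a}a(z)$ and $\pm z^{2-2\deg\xi}L^\theta_\xi(z)$. So (6) is exactly the block condition for these states.

The opposite Jacobi identity holds in any vertex algebra with a compatible action of $\mathscr L_{-1},\mathscr L_0,\mathscr L_1$ for which $\mathscr L_1$ is locally nilpotent ([FHL, §5.2], [HLZ, (2.57)–(2.62)]). It gives
$$(v_{(k)}w)^o_n=\sum_{j\ge0}(-1)^j\binom kj\Big(w^o_{n+j}v^o_{k-j}-(-1)^kv^o_jw^o_{k+n-j}\Big),$$
where the sum is finite on each vector. For $n\ge0$, every leftmost operator has nonnegative index. So the states $v$ with $\lambda v^o_n=0$ for all $n\geq0$ form a vertex subalgebra. Since the $b_\alpha$ and $L_\xi$ generate $\mathcal Y$, the criterion follows.

The Leibniz rule for $\partial_u(g_1g_2)$ and the invariance of $\kappa$ give $\Delta c_\xi=c_\xi\otimes1+\sum_j a_j\otimes c_{\xi_j}$. Hence
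$$\Delta\big(L^\theta_\xi(z)v\big)=\Big(L^\theta_\xi(z)\otimes1+\sum_j a_j(z)\otimes L^\theta_{\xi_j}(z)\Big)\Delta v .$$
Likewise $\Delta(a(z)v)=\sum(a'(z)\otimes a''(z))\Delta v$, where $\Delta a=\sum a'\otimes a''$. We have $\deg a_j+\deg\xi_j=\deg\xi$ and $\deg a'+\deg a''=\deg a$. Degrees in $z$ add, so (6) for $\lambda$ and $\mu$ implies (6) for $\lambda\star\mu$.

The counit satisfies (6) because $\epsilon(c_\xi)=0$. Convolution is associative and continuous because $\Delta$ is coassociative and preserves spectral degree. ∎

### Step 2. The conjugation identity

For $i=(\alpha,r)$ with $r\in\mathbb Z$, put
$$e_i=y_\alpha t^r,\qquad \beta_i=b_{\alpha(-r-1)}.$$
The $e_i$ form a basis of $\mathfrak D_-$. The operators $\beta_i$ commute, and $\beta_i$ and $e_i$ have opposite bidegrees.

Define $e_I\in U_-$ for multi-indices $I$ by $\exp(\sum s_ie_i)=\sum_Is^Ie_I$, where the $s_i$ are commuting variables. The $e_I$ form the symmetrized PBW basis. The coproduct of $e_I$ is $\sum_{I'+I''=I}e_{I'}\otimes e_{I''}$.

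Let $W$ be a $\mathfrak D$-module. Let $\mathcal Y\hat\otimes W$ consist of those $w\in\prod_{q,h}\mathcal Y_{q,h}\otimes W$ for which there is an $N$ with $(a_{(n)}\otimes1)w=0$ for all $a\in A$ and $n\ge N$. This space contains $\mathcal Y\otimes W$. By (2), it is stable under the modes of $A$ and of the currents.

Consider the Lie algebra $\mathfrak T=\mathfrak l_+\ltimes(A\hat\otimes\mathfrak l)$. We write the elements of the first summand as $L_\xi$; they act on $A$ by $\rho_\xi$. For $P\in\mathfrak T$ and $k\in\mathbb Z$, define an operator $P[k]$ on $\mathcal Y\hat\otimes W$ by
$$L_\xi[k]=L_{\xi(k)}\otimes1,\qquad (a\otimes x)[k]=\sum_na_{(n)}\otimes xt^{k-n-1}.$$
Only terms with $\deg a\le q$ and $-h-1\le n<N$ contribute to the $(q,h)$-component of $(a\otimes x)[k]\,w$. Since the modes of $A$ commute, the same bounds apply to each factor in a product of such operators. All sums are thus finite in each component, and (2) gives
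$$\big[P[k],Q[l]\big]=[P,Q][k+l].\tag{7}$$

The operator $B[0]=\sum_i\beta_i\otimes e_i$ raises $q$, so we can define
$$\mathbf g=\exp B[0]=\sum_I\beta^I\otimes e_I,\qquad \mathbf g^{-1}=\sum_I\beta^I\otimes S(e_I).$$

The definition (1) of the dressing action says that, in $\mathfrak T$,
$$e^{-\operatorname{ad}B}(L_\xi+1\otimes\xi)=L_\xi+g^{-1}\rho_\xi(g)+g^{-1}\xi g=L_\xi+M_g\xi.\tag{8}$$
Let $\nabla$ be the diagonal action of $U_+$ conjugated by $\mathbf g$. By (7) and (8),
$$\boxed{\ \nabla(X)=\mathbf g^{-1}(X_{(1)}\otimes X_{(2)})\,\mathbf g,\qquad \nabla(\xi t^k)=(L_\xi+M_g\xi)[k].\ }\tag{9}$$

**Lemma 2.** *For $X\in U_+$, $v\in\mathcal Y$ and $a\in A$:*

- **(a)** $\sum_I\beta^IXv\otimes e_I=\sum_IX_{(2)}\beta^Iv\otimes X_{(1)}\cdot e_I$.
- **(b)** $\Delta(X\mathbf 1)=\sum_I\beta^IX_{(1)}\mathbf 1\otimes(X_{(2)}\triangleleft e_I)\mathbf 1$.
- **(c)** $\sum_I\Delta(\beta^Iv)\otimes e_I=\sum_{I',I''}(\beta^{I'}\otimes\beta^{I''})\Delta v\otimes e_{I'}e_{I''}$.
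- **(d)** $\sum_I\sigma_n(a)(e_I)\,\beta^Iv=a_{(n)}v$.

*Proof.* (a) Take $W=U_-$. Since $\mathfrak D_+$ kills $1\in W$, the second formula in (9) gives $\nabla(X)(v\otimes1)=Xv\otimes1$. Apply $\mathbf g$ and use the first formula.

(b) Take $W=U_+$. Since $\mathfrak D_-$ kills $1\in W$, the operator $\mathbf g$ fixes $\mathbf 1\otimes1$. So
$$\nabla(X)(\mathbf 1\otimes1)=\sum_I\beta^IX_{(1)}\mathbf 1\otimes X_{(2)}\triangleleft e_I .$$
The expression $(L_\xi+M_g\xi)[k]$ uses only the action of $\mathfrak D_+$ on $W$. For $W=\mathcal Y$ it is the mode $(\Delta L_\xi)_{(k)}$, by (4). Applying the $\mathfrak D_+$-linear map $U_+\to\mathcal Y$, $X'\mapsto X'\mathbf 1$, to the second factor therefore gives (b).

(c) The operators $P[0]$ are defined in the same way for $A\otimes A\subset\mathcal Y\otimes\mathcal Y$. By (4), $B'=(\Delta\otimes1)B$ is the Baker–Campbell–Hausdorff series of $B_1=\log g_1$ and $B_2=\log g_2$. By (7),
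$$\exp B'[0]=\exp B_1[0]\,\exp B_2[0].$$
Apply this to $\Delta v\otimes1$ with $W=U_-$, and use $(\Delta b_\alpha)_{(n)}\circ\Delta=\Delta\circ b_{\alpha(n)}$.

(d) The substitution $yt^r\mapsto z^ry$ turns $\sum_I\beta^I\otimes e_I$ into $\exp(\sum_\alpha b_\alpha(z)\otimes y_\alpha)$. This is the image of $g$ under the algebra map $a\mapsto a(z)$, so pairing it with $a$ gives $a(z)$. Take the coefficient of $z^{-n-1}$. ∎

### Step 3. The bijection

Let $\overline U_-\supset\widehat U_-$ be the product of all bihomogeneous components of $U_-$. For fixed $v$, only finitely many $I$ of each bidegree have $\beta^Iv\ne0$. We may therefore apply arbitrary functionals to the identities of Lemma 2. For any $\lambda\in\mathcal Y^\vee$, define
$$F_\lambda(X)=(\lambda\otimes1)\,\mathbf g\,(X\mathbf 1\otimes1)=\sum_I\lambda(\beta^IX\mathbf 1)\,e_I\ \in\overline U_- .$$
This map is canonical because $B$ does not depend on the basis. It is the map defined in [Z] by $\langle f,F_\lambda(X)\rangle=\lambda(fX\mathbf 1)$.

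Conditions (R1)–(R3) make sense for maps $U_+\to\overline U_-$, with bars in place of hats. This creates no new solutions. Indeed, by (R1), $F(X)=X_{(1)}\cdot F^R(X_{(2)})$ has $t$-degree bounded below. By (R2), its part of spectral degree $-d$ has $t$-degree at most $2d$. Hence $F(X)\in\widehat U_-$. So we may work with bars throughout this step.

For $\zeta\in\mathfrak D_+$, Lemma 2 gives
$$F^R_\lambda(X)=\sum_I\lambda(X\beta^I\mathbf 1)e_I,\qquad F_{\lambda\zeta}(X)=F_\lambda(\zeta X)-\zeta\cdot F_\lambda(X),\qquad F_{\lambda a_{(n)}}=J_{\sigma_n(a)}F_\lambda.\tag{10}$$
The first formula is (a) for $v=\mathbf 1$. The second is (a) for $\zeta$ acting on $X\mathbf 1$. The third is (d) together with the coproduct of $e_I$.

*The chart at $0$.* Nonnegative modes kill $\mathbf 1$, so by (10) every $F_\lambda$ satisfies (R1). Consider the maps
$$\mathcal Y^\vee\longrightarrow\{F\text{ satisfying (R1)}\}\longrightarrow\operatorname{Hom}(U^<,\overline U{}^0_-),\qquad \lambda\mapsto F_\lambda,\quad F\mapsto F^R|_{U^<}.$$
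By (10), the composite lists the values of $\lambda$ on the PBW basis (3), so it is bijective. The second map is injective, because $F^R|_{U^<}$ determines $F|_{U^<}$ and $U_+=U^<\oplus U_+\mathfrak D^0_+$. Hence both maps are bijective.

*The chart at $\infty$.* We translate the bounds (6), using the injectivity of $\lambda\mapsto F_\lambda$ just proved.

The first bound, for all $a=b_\alpha$, says that $\lambda\beta_i=0$ whenever $e_i\notin\mathfrak D^\infty_-$. Equivalently, $F_{\lambda\beta_i}=0$ for these $i$. This means that $\lambda(\beta^IX\mathbf 1)=0$ whenever $I$ involves such an $i$, which is (R2).

The second bound says that $\lambda\circ(\zeta-\theta c_{\xi(k-1)})=0$ for all $\zeta=\xi t^k\in\mathfrak D_+^\infty$. By the last two formulas of (10), this is (R3).

Thus $\lambda\mapsto F_\lambda$ is a bijection $\mathscr B_\theta\to\mathcal R_\theta$. Conditions (R1)–(R3) are homogeneous, so $\mathcal R_\theta=\prod_q(\mathcal R_\theta\cap\mathcal K_{[-q]})$ is closed. The bijection acts componentwise in spectral degree, so it is a homeomorphism.

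### Step 4. The product

Put $v=X\mathbf 1$ in (c), substitute (b), and apply $\lambda\otimes\mu$ for blocks $\lambda,\mu$. This gives
$$F_{\lambda\star\mu}(X)=\sum_{I,I'}\lambda(\beta^{I+I'}X_{(1)}\mathbf 1)\;e_{I'}\,F_\mu(X_{(2)}\triangleleft e_I).$$
The coproduct of $Y=F_\lambda(X_{(1)})$ is $\sum_{I,I'}\lambda(\beta^{I+I'}X_{(1)}\mathbf 1)\,e_I\otimes e_{I'}$. So the right side is $(F_\lambda\diamond F_\mu)(X)$.

Finally, $F_\epsilon(X)=\epsilon(X)1$ by (4). By Lemma 1 and Step 3, $\mathcal R_\theta$ is a closed unital subalgebra of $\mathcal K$, and $\lambda\mapsto F_\lambda$ is an isomorphism of topological algebras. ∎

## Appendix. Existence of the structures in the statement

We check that (4) and (5) define a vertex bialgebra and a quasi-conformal structure. We use (7) and (8), whose proofs involve neither structure.

The monomials (3) span any vertex algebra generated by states satisfying (2), so (2) is a presentation of $\mathcal Y$. Put $\mathfrak s=\mathfrak l_+\ltimes A$, with $A$ abelian. Then $\mathcal Y$ is the level-zero affine vertex algebra $V(\mathfrak s)$ modulo the first two relations of (2).

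**The coproduct.** We must verify (2) for the states $\Delta a$ and $\Delta L_\xi$. The relations among the $\Delta a$ are clear.

Apply (7) with $\mathfrak s$ in place of $\mathfrak l$ and $W=\mathcal Y$. It shows that the modes of the states in $\mathfrak l_+\ltimes(A\otimes\mathfrak s)\subset\mathcal Y\otimes\mathcal Y$ satisfy the loop relations of this Lie algebra. By (8), $\xi\mapsto L_\xi+M_g\xi$ preserves brackets. This gives the last relation of (2).

The element $L_\xi+M_g\xi$ acts on $A\otimes A$ by $\tilde\rho_\xi=\rho_\xi\otimes1+\sum_j a_j\otimes\rho_{\xi_j}$. By (1), $\rho_\xi(g)=-\xi g+g\,M_g\xi$. Also $M_{g_1g_2}=M_{g_2}M_{g_1}$, since conjugation by $g_2$ preserves the negative subalgebra. Hence
$$\tilde\rho_\xi(g_1g_2)=-\xi g_1g_2+g_1g_2\,M_{g_1g_2}\xi .$$
So $\tilde\rho_\xi\Delta=\Delta\rho_\xi$ on $A$, which gives the mixed relation.

The counit respects (2) because $\rho_\xi$ vanishes at the identity of $G_-$. Coassociativity and the counit axioms hold on generators, by $M_{g_1g_2}=M_{g_2}M_{g_1}$ and $M_1=\mathrm{id}$.

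**The cocycle.** Extend $\mathfrak l$ centrally by the cocycle $\operatorname{Res}_u\kappa(\partial_ux,y)K$, which vanishes on each of $\mathfrak l_\pm$. The right side of (8) acquires the term
$$\sum_{n\ge1}\frac{(-1)^n}{n!}\operatorname{Res}_u\kappa\big(\partial_uB,(\operatorname{ad}B)^{n-1}\xi\big)K=-c_\xi K .$$
So $\xi\mapsto L_\xi+M_g\xi-c_\xi K$ preserves brackets. The coefficient of $K$ gives $c_{[\xi,\eta]}=\rho_\xi c_\eta-\rho_\eta c_\xi$.

**The quasi-conformal structure.** By homogeneity and the cocycle identity, the formulas
$$EL_\xi=(\deg\xi)L_\xi,\qquad Ea=(\deg a+1)a,\qquad CL_\xi=c_\xi,\qquad Ca=0$$
define derivations of $\mathfrak s$ with $[E,C]=C$. For $f\in\Bbbk[t]$, put
$$D_f=f\partial_t+f'E+\tfrac\theta2f''C .$$
These derivations of $\mathfrak s[t^{\pm1}]$ satisfy $[D_{f_1},D_{f_2}]=D_{f_1f_2'-f_2f_1'}$ and preserve $\mathfrak s[t]$. They therefore act on $V(\mathfrak s)$. For homogeneous $a\in A$,
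$$[D_f,a(z)]=-\big(f(z)\partial_z-(\deg a)f'(z)\big)a(z).$$
By the Leibniz rule this respects the first two relations of (2), so the action descends to $\mathcal Y$.

The covariance axiom $[D_f,v(z)]=(D_{f(z+t)}v)(z)$ holds for $v\in\mathfrak s$ by direct substitution. The Jacobi identity propagates it from $v,w$ to every $v_{(k)}w$, so it holds on $\mathcal Y$.

Put $\mathscr L_n=-D_{t^{n+1}}$. Then $\mathscr L_{-1}=\partial$, the formulas (5) hold, and $\mathscr L_n$ kills the generators for $n\ge2$. Since $\mathscr L_n$ lowers $h$ by $n$, the action extends to $\Bbbk[[t]]\partial_t$, with $t^2\Bbbk[[t]]\partial_t$ acting locally nilpotently. ∎
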